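\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\pl}{pl}

\title[Maximum planar subgraphs, greedily]{Maximum planar subgraphs in dense
graphs, greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Skokan and W\"urfl proved that for $0<\gamma<1/2$ every large $n$-vertex
graph with minimum degree at least $\gamma n$ has a planar subgraph with at
least $2n-4\lfloor 1/(2\gamma)\rfloor$ edges, and that the constant is optimal.
We give a short, self-contained proof in which a greedy procedure replaces the
Regularity and Blow-up Lemmas.
\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems ask how large a member of a given class of graphs is
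forced to appear in a host graph of given minimum degree. When the answer is a
spanning subgraph, the usual approach combines Szemer\'edi's Regularity
Lemma~\cite{Sz} with a Blow-up Lemma. If any member of the class will do, one may
hope to avoid these tools by letting the host graph dictate the shape of the
subgraph. This note does so for the class of planar graphs.

Write $\pl(G)$ for the largest number of edges in a planar subgraph of $G$, and
$\pl(n,d)$ for the least value of $\pl(G)$ over all $n$-vertex graphs with
$\delta(G)\ge d$. The study of this function began with K\"uhn, Osthus and
Taraz~\cite{KOT}. For large $n$ it reaches its maximum $3n-6$ by $d=2n/3$, as
K\"uhn and Osthus~\cite{KO} showed. For $d\le\lfloor n/2\rfloor$ it is at most
$2n-4$, because the host graph may be bipartite. The following result
of~\cite{KOT} says that any linear minimum degree comes within a constant of this
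bound.

\begin{theorem}\label{thm:KOT}
Given $\gamma>0$, there is a constant $C$ with $\pl(n,\gamma n)\ge 2n-C$ for
all $n$.
\end{theorem}

Allen, Skokan and W\"urfl~\cite{ASW} showed that for $\gamma<1/2$ and large $n$
the best constant is $4\lfloor1/(2\gamma)\rfloor$. We reprove their theorem,
which we state with the rounding made explicit.

\begin{theorem}\label{thm:main}
Let $0<\gamma<1/2$ and $k=\lfloor1/(2\gamma)\rfloor$. For all sufficiently
large~$n$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pl(n,\lfloor\gamma n\rfloor)=2n-4k$, and
\item $\pl(n,\gamma n)=2n-4k$, unless $\gamma=1/(2k)$ and $2k\nmid n$, in which
case $\pl(n,\gamma n)>2n-4k$.
\end{enumerate}
In particular, $4k$ is the least $C$ such that $\pl(n,\gamma n)\ge2n-C$ for all
large~$n$.
\end{theorem}

In~\cite{ASW} the equality $\pl(n,\gamma n)=2n-4k$ is stated without exception.
This is correct if $\gamma n$ is rounded down, by~(a); otherwise the exception
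in~(b) is needed.

The upper bounds come from the example in~\cite{ASW}, with one part enlarged. If
$d\ge2$ is an integer and $2kd\le n$, take $k-1$ disjoint copies of $K_{d,d}$ and
one copy of $K_{d,n-(2k-1)d}$. A bipartite planar graph on $m\ge3$ vertices has
at most $2m-4$ edges, so
\begin{equation}\label{eq:upper}
 \pl(n,d)\le 2n-4k\qquad\text{whenever $d\ge2$ and $2kd\le n$.}
\end{equation}

The substance of Theorem~\ref{thm:main} is the lower bound. The proof
in~\cite{ASW}, which is the only earlier one we know, uses the Regularity and
Counting Lemmas, the Blow-up Lemma for arrangeable graphs~\cite{BKTW}, the
arrangeability of planar graphs~\cite{CS}, and Theorem~\ref{thm:KOT}. We use none
of these. Define the \emph{cost} of a graph $H$ to be $2v(H)-e(H)$. We prove the
following from first principles.

\begin{theorem}\label{thm:cover}
Let $k$ be a positive integer, $0<\beta<1$, $t=\lceil200/\beta^2\rceil$ and
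$n\ge t^3$. Every $n$-vertex graph $G$ with
$\delta(G)\ge\big(\frac1{2k+2}+\beta\big)n$ has a spanning planar subgraph in
which at most $k$ components have cost $4$ and all the others have cost~$0$.
\end{theorem}

Several ideas below are borrowed. Bags, and their use for absorbing leftover
vertices, are taken from~\cite{ASW}. So is the observation that a piece of $G$
which is too small must contain triangles, and hence extra edges. The use of
copies of $K_{2,t}$ as building blocks goes back, to our recollection,
to~\cite{KOT}. Lemmas~\ref{lem:few} and~\ref{lem:rich} are standard counts in the
style of Mantel and of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Our
contribution is to grow the bags greedily in $G$ itself, and to note that
wherever the growth stops there is a sparse cut. These cuts take the place of
the regular partition.

\section{Tools and lemmas}

The proof of Theorem~\ref{thm:cover} has three steps. First, we repeatedly take a
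copy of $K_{2,t}$, which has cost $4$, and grow it for as long as possible by
attaching vertices of degree two, which leaves the cost unchanged. When we can,
we start from a copy with four extra edges, and so with cost $0$. Second, we
discard the components of cost $4$ with at most $n/(k+1)$ vertices, and show that
they and the unused vertices together form a small set. Third, we attach the
vertices of this set one at a time.

A \emph{bag} in a graph $H$ is a set of vertices of degree two which all have the
same two neighbours. For example, the class of size $t$ in $K_{2,t}$ is a bag.
The next lemma is all that we need to know about planarity.

\begin{lemma}\label{lem:insert}
Let $u$ and $v$ be two vertices in a bag of a planar graph $H$. Then $H$ remains
planar if we add the edge $uv$, or any number of new vertices each joined to $u$
and $v$ only.
\end{lemma}

\begin{proof}
Let $x,y$ be the neighbours of $u$ and $v$. Draw $H-v$ in the plane, and then draw
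the path $xvy$ close alongside $xuy$, so that the cycle $xuyv$ bounds a face. The
additions can be drawn in that face.
\end{proof}

Whenever we apply this lemma we \emph{strike} $u$ and $v$ from their bag. No other
old vertex gains a neighbour, so a family of disjoint bags remains a family of
disjoint bags. (A bag may become empty.)

The second lemma says that a bag from which we cannot grow has few edges to the
unused vertices.

\begin{lemma}\label{lem:few}
Let $B$ and $U$ be sets of vertices in an $n$-vertex graph, with $|B|\le t$ and
$t^3\le n$. If no two vertices of $B$ have $t$ common neighbours in $U$, then
$\sum_{b\in B}|N(b)\cap U|\le2n$.
\end{lemma}

\begin{proof}
By inclusion--exclusion,
\[
 n\ge\Big|\bigcup_{b\in B}N(b)\cap U\Big|
  \ge\sum_{b\in B}|N(b)\cap U|-\binom t2t
  \ge\sum_{b\in B}|N(b)\cap U|-n.\qedhere
\]
\end{proof}

Finally, we need starting graphs of cost $0$. Call a copy of $K_{2,t}$ in a graph
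$F$ \emph{rich} if its class of size $t$ spans four disjoint edges of~$F$.

\begin{lemma}\label{lem:rich}
Let $8\le t\le\sqrt n$. Every graph $F$ with $m\le n$ vertices and average degree
$d\ge m/2+3\sqrt n$ contains a rich $K_{2,t}$.
\end{lemma}

\begin{proof}
The ends of an edge $uv$ have at least $\deg u+\deg v-m$ common neighbours, and
\[
 \sum_{uv\in E(F)}(\deg u+\deg v)=\sum_{v\in V(F)}(\deg v)^2\ge md^2=2d\,e(F).
\]
So on average the ends of an edge have at least $2d-m\ge6\sqrt n$ common
neighbours. By convexity, on average an edge lies in the common neighbourhood of
at least $\binom{6\sqrt n}{2}\ge15n$ pairs of vertices. There are more than
$m^2/4$ edges and fewer than $m^2/2$ pairs, so some pair has a common
neighbourhood $S$ spanning more than $6n$ edges. Six vertices cannot meet all
these edges, so a maximal matching in $S$ has at least four edges. Also
$|S|>\sqrt n\ge t$. Take the pair together with $t$ vertices of $S$ that include
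the ends of four disjoint edges.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first prove Theorem~\ref{thm:cover}, and then deduce Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
\underline{Step 1:} \emph{Growing.} We build vertex-disjoint connected planar
subgraphs $H_1,H_2,\dots$ of $G$, each with a family of disjoint bags. Let $U$
denote the current set of unused vertices. If $G[U]$ contains no $K_{2,t}$, we
stop. Otherwise we build the next graph $H_i$ as follows.
\begin{itemize}
\item Start with a copy of $K_{2,t}$ in $G[U]$, rich if possible, and make its
class of size $t$ a bag. If the copy is rich, add the four disjoint edges and
strike their ends from the bag.
\item While some two vertices $u,v$ in the same bag of $H_i$ have at least $t$
common neighbours in $U$, join $t$ of these neighbours to $u$ and $v$, make them
a new bag of $H_i$, and strike $u$ and $v$.
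\end{itemize}
By Lemma~\ref{lem:insert}, $H_i$ is planar. Its cost is $0$ if it started from a
rich copy. Otherwise its cost is $4$, and $G[V(H_i)]$ contains no rich $K_{2,t}$.

Suppose that we stop with $H_1,\dots,H_r$. Put $W_i=V(H_i)$ for $i\le r$, and let
$W_{r+1}$ be the final set $U$. We call these $r+1$ sets \emph{parts}. Each bag is
created from $t$ unused vertices, so there are at most $n/t$ bags. Each time we
create one, we leave at most ten more used vertices outside the bags. Hence at
most $10n/t$ vertices of $W_1\cup\dots\cup W_r$ lie in no bag.

When $H_i$ was completed, $U$ was $W_{i+1}\cup\dots\cup W_{r+1}$. So by
Lemma~\ref{lem:few}, each bag sends at most $2n$ edges of $G$ to later parts.
Counting each edge at its end in the earlier part, we see that the number of
edges of $G$ between distinct parts is at most
\begin{equation}\label{eq:cross}
 \frac nt\cdot2n+\frac{10n}t\cdot n=\frac{12n^2}t.
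\end{equation}

\underline{Step 2:} \emph{Discarding.} Discard $W_{r+1}$, and also every $W_i$ for
which $H_i$ has cost $4$ and $|W_i|\le n/(k+1)$. At most $k$ of the remaining
graphs $H_i$ have cost $4$. Let $L$ be the union of the discarded parts.

We claim that each nonempty discarded part induces in $G$ a graph of average
degree at most $\big(\frac1{2k+2}+\frac\beta2\big)n$. For $W_i$ with $i\le r$
this follows from Lemma~\ref{lem:rich}, since $G[W_i]$ has no rich $K_{2,t}$ and
$3\sqrt n\le3n/t\le\beta n/2$. The graph $G[W_{r+1}]$ has no $K_{2,t}$ at all. If
it has at least $t$ vertices, then by Lemma~\ref{lem:few} any $t$ of its degrees
sum to at most $2n$; if not, its degrees are less than $t$. Either way its
average degree is at most $2n/t\le\beta n/2$. This proves the claim.

By the claim and the minimum degree condition, a vertex of $L$ has on average at
least $\beta n/2$ neighbours outside its own part. So~\eqref{eq:cross} gives
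$|L|\cdot\beta n/2\le24n^2/t$, that is,
\[
 |L|\le\frac{48n}{\beta t}.
\]

\underline{Step 3:} \emph{Absorbing.} Keep only the graphs $H_i$ that were not
discarded, with their bags. We attach the vertices of $L$ to them one at a time,
striking two vertices each time and creating no new bags. Throughout, at most
$10n/t+3|L|$ vertices of $G$ lie in no bag. The next vertex $w\in L$ therefore
has at least
\[
 \beta n-\frac{10n}t-\frac{144n}{\beta t}>\frac nt
\]
neighbours in bags, where the inequality holds because $t\ge200/\beta^2$. As
there are at most $n/t$ bags, two of these neighbours lie in the same bag. Join
$w$ to these two and strike them. This preserves planarity, by
Lemma~\ref{lem:insert}, and changes no cost. Once $L$ is exhausted we have the
required spanning subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\frac1{2k+2}<\gamma\le\frac1{2k}$. Put
$\beta=\frac12\big(\gamma-\frac1{2k+2}\big)$. For large $n$ we have
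$\lfloor\gamma n\rfloor\ge\big(\frac1{2k+2}+\beta\big)n$, so
Theorem~\ref{thm:cover} gives
\[
 \pl(n,\gamma n)\ge\pl(n,\lfloor\gamma n\rfloor)\ge2n-4k.
\]
Now~\eqref{eq:upper} with $d=\lfloor\gamma n\rfloor$ proves~(a). If
$\gamma<1/(2k)$ and $n$ is large, or if $2k\mid n$, then
$2k\lceil\gamma n\rceil\le n$, and~\eqref{eq:upper} with
$d=\lceil\gamma n\rceil$ proves the equality in~(b).

It remains to see that equality fails when $\gamma=1/(2k)$ and $2k\nmid n$. In this
case $\delta(G)\ge\gamma n$ means that $2\delta(G)>n/k$. Suppose that such a graph
has $\pl(G)=2n-4k$. Then the subgraph $H$ given by Theorem~\ref{thm:cover} is a
maximum planar subgraph, so it has exactly $k$ components of cost $4$, and no
edge of $G$ joins two components of $H$. One of these $k$ components has
$m\le n/k$ vertices, which therefore induce in $G$ a graph of minimum degree
greater than $m/2$. Dirac's theorem~\cite{D} states that a graph with $m\ge3$
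vertices and minimum degree at least $m/2$ has a Hamilton cycle. Take such a
cycle, and two consecutive vertices $x,y$ on it. As in the introduction
of~\cite{ASW}, draw all chords at $x$ inside the cycle and all chords at $y$
outside. This planar graph has $m+(\deg x-2)+(\deg y-2)>2m-4$ edges, so
substituting it for the component enlarges $H$, a contradiction.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:cover} is a polynomial-time algorithm. Since no
vertex is struck twice, the subgraph it finds has maximum degree at most $t+2$,
independently of~$n$.

The proof also allows $\gamma$ to tend to zero. Taking
$k=\lfloor1/\gamma\rfloor$ and $\beta=\gamma/2$ in Theorem~\ref{thm:cover} gives
$\pl(n,\gamma n)\ge2n-4/\gamma$ whenever $n\ge\lceil800/\gamma^2\rceil^3$. This
implies Theorem~\ref{thm:KOT}, and it applies for $\gamma$ down to a constant
multiple of $n^{-1/6}$. Allen, Skokan and W\"urfl~\cite{ASW} raise the possibility
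that their theorem holds for all $\gamma\gg n^{-1/2}$. Our argument does not
settle this.

\end{document}
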